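\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Labeling regions by deleting edges]{Labeling regions in deformations of graphical arrangements: a proof by deleting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hetyei proved that the regions of a deformed graphical arrangement correspond to the valid weighted digraphs whose directed cycles all have negative weight, and that a region is bounded exactly when its digraph is strongly connected. We prove this by deleting either of two edges at a vertex and taking the coordinatewise minimum or maximum of the two resulting solutions. The proof uses no duality theorem, no optimal paths, and no decomposition of a flow or a walk into cycles. We also give a short proof of the first application in Hetyei's paper, the injectivity of the Pak-Stanley labeling of the extended Shi arrangement.
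\end{abstract}
\maketitle

\section*{Introduction}

A region of an arrangement of hyperplanes $x_i-x_j=c$ is specified by placing each difference $x_i-x_j$ in an interval. To label the regions, one has to know which choices of intervals are consistent. For the Linial arrangement the answer is given by semiacyclic tournaments~\cite{PS}, and for bigraphical arrangements by the admissible partial orientations of Hopkins and Perkinson~\cite{HP}. The main theorem of Hetyei~\cite[Theorems 2.5 and 2.10, Corollary 2.15]{Hetyei} covers all deformations of graphical arrangements. It records a choice of intervals as a weighted digraph. The choice is consistent exactly when all directed cycles have negative weight, and the region is then bounded exactly when the digraph is strongly connected.

The substance of this theorem is the existence of a solution, and we know of three earlier approaches to it. The first, taken in~\cite{Hetyei}, is duality. Carver's theorem of the alternative~\cite{Carver} turns an inconsistent system into a circulation, which the Flow Decomposition Theorem breaks into cycles.

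The second approach is the classical theory of potentials, see Gallai~\cite{Gallai} or~\cite[Section 8.2]{Schrijver}. Here $x_i$ is the largest weight of a path starting at $i$. One checks an inequality by prepending an edge to an optimal path and cutting out the cycle that may appear. This yields weak inequalities only. To make them strict, one perturbs the weights by an amount small enough for all cycles at once, or combines the potentials belonging to all endpoints, as Sergeev, Schneider and Butkovi\v{c} do in~\cite[Theorem 3.3]{SSB}.

The third approach is Fourier-Motzkin elimination. One removes a vertex, and replaces each pair of consecutive edges through it with a new weighted edge. To see that the hypothesis survives, one lifts each new cycle to a closed walk in the old digraph and splits that walk into cycles.

The proof in this note omits the step common to all three approaches: nothing is split into cycles. It also needs no auxiliary optimization problem and no new weighted edges, and it treats strict and weak inequalities alike. The induction only deletes edges, so the hypothesis is inherited automatically. Weights are added up only when the digraph has become a disjoint union of paths and cycles. The second and third approaches are short as well, so the gain over them lies in having fewer ingredients rather than fewer lines. Unlike them, our argument does not provide an efficient algorithm.

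The tools we use are not new. It is well known that the solutions of such systems are closed under coordinatewise maxima and minima; compare~\cite[Proposition 3.1]{SSB}. The device of making two solutions agree in one variable before taking their maximum is one we recall from the work of Bezem, Nieuwenhuis and Rodr\'{\i}guez-Carbonell on the max-atom problem~\cite{BNR}. Deleting either of two edges at a vertex is the pattern of Rado's proof of Hall's theorem~\cite{Rado}. Our observation, which we have not seen elsewhere, is that applying this device at both tails and heads reduces the whole theorem to a single path or cycle.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:labeling} proves the main theorem without using any outside result. Section~\ref{sec:Shi} is independent of that proof. It replaces the insertion argument for the injectivity of the Pak-Stanley labeling, due to Stanley~\cite{Stanley} and completed in~\cite[Section 6]{Hetyei}, with the choice of one extremal hyperplane.

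\section{Preliminaries}
\label{sec:prelim}

\subsection{Weighted digraphs and their solutions}

A {\em weighted digraph} $D$ has vertex set $\{1,\ldots,n\}$ and finitely many directed edges $e$, each with a real weight $w(e)$. Parallel edges are allowed and loops are not. Directed paths and cycles do not repeat vertices, and two opposite edges form a cycle of length two. The weight of a path or cycle is the sum of the weights of its edges. As in~\cite{Hetyei}, $D$ is {\em $m$-acyclic} if every directed cycle has negative weight. It is {\em strongly connected} if there is a directed path from each vertex to each other vertex.

A point $x\in\mathbb{R}^n$ {\em satisfies} the edge $e:i\rightarrow j$, with {\em tail} $i$ and {\em head} $j$, if
\begin{equation}
\label{eq:edge}
x_i-x_j>w(e).
\end{equation}
It is a {\em solution} of $D$ if it satisfies every edge. Let $P(D)$ be the set of solutions in
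$$
V_{n-1}=\{x\in\mathbb{R}^n : x_1+\cdots+x_n=0\}.
$$
Adding a constant to all coordinates does not affect~\eqref{eq:edge}. Thus we may move a solution into $V_{n-1}$, or make a chosen coordinate zero.

\subsection{Deformations of a graphical arrangement}

For $1\leq i<j\leq n$ let $A_{ij}$ be a finite, possibly empty, set of real numbers. The hyperplanes
\begin{equation}
\label{eq:arr}
x_i-x_j=c,\qquad i<j,\quad c\in A_{ij},
\end{equation}
in $V_{n-1}$ form a {\em deformation of a graphical arrangement}. Its {\em regions} are the connected components of the complement of these hyperplanes.

\begin{definition}
\label{def:valid}
For each $i<j$ choose a connected component $(m_{ij},M_{ij})$ of $\mathbb{R}\setminus A_{ij}$. Draw an edge $i\rightarrow j$ of weight $m_{ij}$ if $m_{ij}$ is finite, and an edge $j\rightarrow i$ of weight $-M_{ij}$ if $M_{ij}$ is finite. The weighted digraphs obtained this way are called {\em valid}.
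\end{definition}

This is equivalent to~\cite[Definition 2.14]{Hetyei}. A valid digraph $D$ determines the chosen intervals, and $P(D)$ is the subset of $V_{n-1}$ given by
\begin{equation}
\label{eq:system}
m_{ij}<x_i-x_j<M_{ij},\qquad 1\leq i<j\leq n.
\end{equation}
The same rule encodes an arbitrary system of the form~\eqref{eq:system}, so the two theorems below apply to all such systems.

\section{Labeling regions by weighted digraphs}
\label{sec:labeling}

\begin{theorem}
\label{thm:nonempty}
For any weighted digraph $D$, the set $P(D)$ is nonempty if and only if $D$ is $m$-acyclic.
\end{theorem}
\begin{proof}
If $D$ has a solution, then adding the inequalities~\eqref{eq:edge} around a directed cycle $C$ gives $0>w(C)$. Conversely, let $D$ be $m$-acyclic. We find a solution by induction on the number of edges.

\smallskip
{\bf\noindent Case 1:} Two distinct edges $e$ and $f$ have the same tail $i$. By induction $D-e$ has a solution $x$ and $D-f$ has a solution $y$, and we may assume $x_i=y_i=0$. Let $z$ be the coordinatewise minimum of $x$ and $y$. If $z_k=x_k$, then $z_k-z_l\geq x_k-x_l$ for all $l$, so $z$ satisfies every edge with tail $k$ that $x$ satisfies. The same holds for $y$.

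An edge with tail $k\neq i$ is satisfied by both $x$ and $y$, and $z$ agrees with at least one of them at $k$. An edge with tail $i$ is satisfied by at least one of $x$ and $y$, and $z$ agrees with both of them at $i$. Hence $z$ is a solution of $D$.

\smallskip
{\bf\noindent Case 2:} Two distinct edges have the same head. Repeat Case 1 with heads in place of tails and the maximum in place of the minimum. Now $z_k=x_k$ implies $z_l-z_k\geq x_l-x_k$ for all $l$, as required.

\smallskip
{\bf\noindent Case 3:} No two edges share a tail or a head. (This includes the digraph with no edges.) Then $D$ is a vertex-disjoint union of directed paths and cycles. Along a path the differences $x_i-x_j$ may be prescribed freely, and we take $w(e)+1$. Along a cycle $C$ with $\ell$ edges they may be any numbers whose sum is zero, and we take $w(e)-w(C)/\ell$. This exceeds $w(e)$ because $w(C)<0$.
\end{proof}

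\begin{theorem}
\label{thm:bounded}
For any weighted digraph $D$, the set $P(D)$ is nonempty and bounded if and only if $D$ is $m$-acyclic and strongly connected.
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm:nonempty}, let $D$ be $m$-acyclic. Adding the inequalities~\eqref{eq:edge} along a directed path from $i$ to $j$ bounds $x_i-x_j$ from below. So if $D$ is strongly connected, then all differences are bounded on $P(D)$, and so are the coordinates $x_i=\frac{1}{n}\sum_{j}(x_i-x_j)$.

If there is no directed path from $i$ to $j$, add an edge $j\rightarrow i$ of arbitrary weight $t$. This creates no directed cycle, so Theorem~\ref{thm:nonempty} gives a point of $P(D)$ with $x_j-x_i>t$. Hence $P(D)$ is unbounded.
\end{proof}

\begin{corollary}[Hetyei]
\label{cor:bijection}
The map $D\mapsto P(D)$ is a bijection from the valid $m$-acyclic weighted digraphs to the regions of the arrangement~\eqref{eq:arr}. The region $P(D)$ is bounded if and only if $D$ is strongly connected.
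\end{corollary}
\begin{proof}
As $D$ ranges over the valid digraphs, the sets $P(D)$ are pairwise disjoint, convex and open in $V_{n-1}$, and their union is the complement of the hyperplanes. The nonempty ones are therefore the regions. Now apply Theorems~\ref{thm:nonempty} and~\ref{thm:bounded}.
\end{proof}

\begin{remark}
Cases 1 and 2 use only that an edge stays satisfied when its difference $x_i-x_j$ weakly increases. They apply unchanged if some edges stand for weak inequalities, as in the description of a face of the arrangement, or if we ask for solutions in $\mathbb{Z}^n$. In each of these settings the proof shows that a system is solvable as soon as each of its directed cycles is solvable on its own.
\end{remark}

\section{Extended Shi arrangements}
\label{sec:Shi}

In this section we present an arrangement by finite sets $C_{ij}\subset\mathbb{R}$, one for each {\em ordered} pair $i\neq j$. The hyperplanes are $x_i-x_j=c$ with $c\in C_{ij}$. The {\em label} of the region containing $x$ is $(f_x(1),\ldots,f_x(n))$, where
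\begin{equation}
\label{eq:label}
f_x(i)=\left|\{(j,c) : j\neq i,\ c\in C_{ij},\ x_i-x_j>c\}\right|.
\end{equation}
For an integer $a\geq 1$, the {\em extended Shi arrangement} has the hyperplanes $x_i-x_j=1-a,\ldots,a$ for $i<j$. We present it by $C_{ij}=\{1,\ldots,a\}$ for $i<j$ and $C_{ij}=\{0,\ldots,a-1\}$ for $i>j$. The region $x_1>\cdots>x_n>x_1-1$ then has label zero. Crossing the hyperplane $x_i-x_j=c$, where $c\in C_{ij}$, away from this region raises the $i$th entry by one. Thus~\eqref{eq:label} is the {\em Pak-Stanley labeling}~\cite{Stanley}.

\begin{theorem}
\label{thm:injective}
Assume that for all distinct $i,j,k$ and all $c\in C_{ij}$ and $d\in C_{ik}$, the hyperplane $x_k-x_j=c-d$ belongs to the arrangement. Then distinct regions have distinct labels.
\end{theorem}
\begin{proof}
Suppose that $x$ and $y$ lie in distinct regions with the same label, and put $\delta=x-y$. Among the hyperplanes of the arrangement that separate $x$ from $y$, choose one, given by $c\in C_{ij}$, for which $|\delta_i-\delta_j|$ is largest. After exchanging $x$ and $y$ if necessary, we have
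$$
x_i-x_j>c>y_i-y_j.
$$
The pair $(j,c)$ is counted by $f_x(i)$ but not by $f_y(i)$. Hence some pair $(k,d)$ is counted by $f_y(i)$ but not by $f_x(i)$, that is,
$$
x_i-x_k<d<y_i-y_k.
$$
These inequalities give $\delta_k>\delta_i>\delta_j$, so $i,j,k$ are distinct. Subtracting the second line from the first gives $x_k-x_j>c-d>y_k-y_j$. We have found a separating hyperplane in the arrangement with $|\delta_k-\delta_j|>|\delta_i-\delta_j|$, contrary to our choice.
\end{proof}

Let $\chi(i<j)$ be $1$ if $i<j$ and $0$ otherwise.

\begin{corollary}
\label{cor:Shi}
Let $C_{ij}=\{c\in\mathbb{Z} : \chi(i<j)\leq c\leq\beta(i,j)\}$, where the integers $\beta(i,j)$ satisfy
\begin{equation}
\label{eq:beta}
\beta(i,k)\leq\beta(j,k)+\chi(i<j)\quad\text{for all distinct $i,j,k$.}
\end{equation}
Then distinct regions have distinct labels. In particular, the Pak-Stanley labeling of the extended Shi arrangement is injective.
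\end{corollary}
\begin{proof}
We check the hypothesis of Theorem~\ref{thm:injective}. It is symmetric in $(j,c)$ and $(k,d)$, so let $j<k$. By~\eqref{eq:beta} we have $d-c\leq\beta(i,k)-\chi(i<j)\leq\beta(j,k)$, and likewise $c-d\leq\beta(k,j)$. Therefore $d-c\in C_{jk}$ if $d>c$, and $c-d\in C_{kj}$ otherwise.

For the extended Shi arrangement $\beta(i,j)=a-1+\chi(i<j)$. Here~\eqref{eq:beta} holds because $i<k$ forces $i<j$ or $j<k$.
\end{proof}

An {\em $a$-parking function} of length $n$ is a sequence of $n$ nonnegative integers whose $r$th smallest entry is at most $a(r-1)$ for every $r$. Mazin~\cite{Mazin} proved, without using injectivity, that the labels occurring in the extended Shi arrangement are exactly the $a$-parking functions of length $n$. Together with Corollary~\ref{cor:Shi}, this recovers Stanley's theorem that each of them occurs exactly once.

\begin{remark}
The closest precedent for Theorem~\ref{thm:injective} is the case of arrangements whose hyperplanes have a common point, settled by Mazin and Miller~\cite{MM}. They also pass from one separating hyperplane to a second one with the same first index, and then consider the third side of the triangle. Their extremal choice relies on an acyclic ordering of the indices. Maximizing $|\delta_i-\delta_j|$ removes the need for such an ordering.

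Corollary~\ref{cor:Shi} also contains the injectivity part of a theorem of Bernardi and Goregaokar~\cite[Theorem 4.1]{BG}, proved there by encoding regions with sketches. Their $(\mathbf{m},\varepsilon)$-arrangements have $\beta(i,k)=m_k-\varepsilon_{i,k}$, where $\varepsilon_{i,k}\in\{0,1\}$ is weakly increasing in $i$, and this implies~\eqref{eq:beta}.
\end{remark}

\end{document}
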